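\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\fib}{\mathfrak{F}}
\newcommand{\sfib}{\widetilde{\mathfrak{F}}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\multProj}{MultiProj}
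\DeclareMathOperator{\HT}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary approach to nonlinear multiview varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz, Clarke and Mohammadi proved that the mixed multiplicities of the saturated special fiber ring of a generically finite rational map are the multidegrees of the image times the degree of the map. We give a short proof of this theorem, and of the accompanying birationality criterion, over an arbitrary field. Apart from the existence of Hilbert polynomials, it uses only Hilbert's basis theorem and basic field theory. We then give direct proofs of their degree formula and of their formulas for two special families of maps.
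\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation.}
A collection of pinhole cameras defines a linear rational map from $\PP^3$ to a product of projective planes. The closure of its image is the \emph{multiview variety} of computer vision, see \cite{AST}. Allowing forms of any degree leads to rational maps
\[
\GG:\PP^r\dashrightarrow \PP^{m_1}\times\cdots\times\PP^{m_p},
\]
whose closed images $Y$ are the \emph{nonlinear multiview varieties} of \cite{CCM}. The coordinate ring of $Y$ is the special fiber ring $\fib$ of the base ideals. Saturating the products of powers of these ideals gives a larger algebra, the \emph{saturated special fiber ring} $\sfib$. The main theorem of \cite{CCM} says that, for generically finite $\GG$,
\[
e(\dd,\sfib)=\deg(\GG)\cdot\deg^{\dd}(Y)\qquad\text{whenever } |\dd|=r,
\]
and that, when $\fib$ is integrally closed, $\GG$ is birational exactly when $\sfib=\fib$. Our aim is to prove this directly from the definition of saturation.

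\smallskip
\noindent\textbf{Previous Work.}
For maps to a single projective space, both the ring $\sfib$ and the theorem are due to Bus\'e, Cid-Ruiz and D'Andrea \cite[Theorem~2.4]{BCD}. They show that $\sfib$ is a finite $\fib$-module of rank $\deg(\GG)$. For finiteness they use a spectral sequence converging to the local cohomology of the Rees algebra. For the rank they compare $\sfib$ with the global functions on an affine version of the blow-up, and pass to the generic fiber of the graph. Cid-Ruiz, Clarke and Mohammadi \cite[Theorem~3.6]{CCM} deduce the multigraded formula by applying that result to every Segre--Veronese embedding of $Y$. For multigraded finiteness and for the birationality criterion, they indicate that the proofs in \cite{BCD} can be adapted.

The degree of a map has also been computed from the Rees algebra itself, without saturating, see \cite{SUV,KPU,CHS}. The closest argument to ours is that of Chardin, Hassanzadeh and Simis \cite[Lemma~2.1 and \S3.2]{CHS}. For $p=1$ it contains the fact that a high graded piece of the Rees algebra has rank $\deg(\GG)$, which is our equation \eqref{eq:span}.

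\smallskip
\noindent\textbf{Main Results.}
Our main contribution is a short proof of Theorem~\ref{thm:main}, which is \cite[Theorem~3.6]{CCM} in full generality, including finite fields and inseparable maps. As in \cite{BCD}, we show that $\sfib$ is finite of rank $\deg(\GG)$, but each half now takes a few lines and works for all $p$ at once. Cancelling the variable $x_0$ embeds $\sfib$ in a single graded piece of the Rees algebra, which gives finiteness. Clearing finitely many denominators gives the rank. The proof needs no sheaf or local cohomology, no free resolutions, no general elements and no reduction to the case $p=1$.

Both steps adapt classical ideas. The first is an elementwise form of the usual comparison of consecutive twists by means of a linear form, as in \cite[Lecture~14]{Mumford}. The second is the argument, going back to Dedekind, that the multipliers of a full lattice in a number field form an order, see \cite[Chapter~2, \S2]{BS}.

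We also reprove the second and third main results of \cite{CCM}. Theorem~\ref{thm:degree} is the upper bound and degree formula of \cite[Theorem~3.8]{CCM}, and its proof uses only Hilbert polynomials. Theorem~\ref{thm:families} is \cite[Theorem~5.5]{CCM}, on perfect ideals of height two and Gorenstein ideals of height three. There we use standard facts on Chern classes in place of the earlier computations in \cite{CR2,CRM,CRmixed}.

\smallskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} recalls mixed multiplicities. In \S\ref{sub:algebras} we set up the rings and fields attached to $\GG$, and in \S\ref{sub:main} we prove the main theorem. Nothing after that point is needed for its proof. The degree formula is treated in \S\ref{sub:degree} and the two special families in Section~\ref{sec:families}. Section~\ref{sec:interpretation} relates the argument to the cohomological one.

\section{Notation and preliminaries}\label{sec:prelim}

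Throughout, $\kk$ is an arbitrary field, and all projective spaces are over $\kk$. We write $\ee_1,\dots,\ee_p$ for the standard basis of $\ZZ^p$. For $\dd\in\NN^p$ we put $|\dd|=\sum d_i$, $\dd!=\prod d_i!$ and $\bn^\dd=\prod n_i^{d_i}$. The notation $\bn\gg\mathbf 0$ means that all entries of $\bn$ are large.

Let $S$ be a standard $\NN^p$-graded $\kk$-algebra and $M$ a finitely generated graded $S$-module. There is a polynomial $P_M$, the \emph{Hilbert polynomial}, with $P_M(\bn)=\dim_\kk M_\bn$ for $\bn\gg\mathbf 0$. Its coefficients of top total degree are nonnegative, and
\[
\deg P_M\le\deg P_S=\dim\multProj(S),
\]
see \cite[Theorem~4.1]{HHRT}.

\begin{definition}
For $\dd\in\NN^p$ with $|\dd|\ge\deg P_M$, the \emph{mixed multiplicity} $e(\dd,M)\geq 0$ is $\dd!$ times the coefficient of $\bn^\dd$ in $P_M$. The \emph{multidegrees} of $X=\multProj(S)$ are $\deg^\dd(X):=e(\dd,S)$.
\end{definition}

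The next lemma is standard. We include its proof to keep the argument complete.

\begin{lemma}\label{lem:rank}
Let $S$ be a domain with $\deg P_S=r$, and let $M$ be torsion-free of rank $\rho$. Then $e(\dd,M)=\rho\cdot e(\dd,S)$ whenever $|\dd|=r$.
\end{lemma}

\begin{proof}
Choose $\rho$ linearly independent homogeneous elements of $M$, of degrees $\ba_1,\dots,\ba_\rho$, and let $N$ be the free module they generate. The graded module $M/N$ is finitely generated and torsion, so $sM\subset N\subset M$ for some homogeneous $0\ne s\in S$, say of degree $\bb$. Hence
\[
\sum_{l=1}^\rho P_S(\bn-\ba_l)\;\le\; P_M(\bn)\;\le\;\sum_{l=1}^\rho P_S(\bn+\bb-\ba_l)\qquad\text{for }\bn\gg\mathbf 0.
\]
Replace $\bn$ by $k\bn$, divide by $k^r$ and let $k\to\infty$. This shows that the degree $r$ part of $P_M$ is $\rho$ times that of $P_S$.
\end{proof}

\section{The rank of the saturated special fiber ring}

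The following data are fixed for the rest of the paper.

\begin{setup}\label{setup}
Let $R=\kk[x_0,\dots,x_r]$ and $\mm=(x_0,\dots,x_r)$. For $1\le i\le p$, let $I_i\subset R$ be generated by forms $f_{i,0},\dots,f_{i,m_i}$ of degree $\delta_i\ge1$, numbered so that $f_{i,0}\ne0$. These forms define a rational map
\[
\GG:\PP^r\dashrightarrow\PP^{m_1}\times\cdots\times\PP^{m_p},
\]
and $Y$ denotes the closure of its image. Put $\delta=(\delta_1,\dots,\delta_p)$ and $\bI^\bn=I_1^{n_1}\cdots I_p^{n_p}$.
\end{setup}

With $z_j=x_j/x_0$, the function fields are
\[
K(Y)=\kk\big(f_{i,j}/f_{i,0}\;:\;\text{all } i,j\big)\;\subset\; K(\PP^r)=\kk(z_1,\dots,z_r).
\]
The map $\GG$ is \emph{generically finite} if this extension is finite, or equivalently if $\dim Y=r$. In that case $\deg(\GG)$ is the degree of the extension, and $\GG$ is \emph{birational} if $\deg(\GG)=1$. If the extension is infinite, we set $\deg(\GG)=0$.

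\subsection{The algebras attached to a rational map}\label{sub:algebras}

Grade $R[\ttt]=R[t_1,\dots,t_p]$ by $\ZZ\times\NN^p$, with $\deg x_j=(1,\mathbf 0)$ and $\deg t_i=(-\delta_i,\ee_i)$. We call the first coordinate the \emph{$x$-degree}. A single integer subscript on a ring or an ideal selects the part of that $x$-degree, and this part retains an $\NN^p$-grading. The Rees algebra and its saturation are the graded subrings
\[
A=\bigoplus_{\bn\in\NN^p}\bI^\bn\,\ttt^\bn\;\subset\; B=\bigoplus_{\bn\in\NN^p}(\bI^\bn:_R\mm^\infty)\,\ttt^\bn\;\subset\; R[\ttt].
\]

\begin{definition}[\cite{BCD,CCM}]
The \emph{special fiber ring} and the \emph{saturated special fiber ring} are
\[
S=\fib(I_1,\dots,I_p):=A_0,\qquad
T=\sfib(I_1,\dots,I_p):=B_0=\bigoplus_{\bn\in\NN^p}\big[\bI^\bn:_R\mm^\infty\big]_{\bn\cdot\delta}\,\ttt^\bn .
\]
\end{definition}

Thus $S\subset T\subset V$, where $V:=R[\ttt]_0=\bigoplus_\bn R_{\bn\cdot\delta}\,\ttt^\bn$. The ring $S$ is the standard $\NN^p$-graded domain generated by the elements $f_{i,j}t_i$, and $Y=\multProj(S)$. Since $A=S[x_0,\dots,x_r]$, the ring $A$ is Noetherian, and $A_c=R_c\,S$ is a finitely generated $S$-module for each $c\ge0$. By the definition of saturation, $B$ consists of the elements of $R[\ttt]$ that some power of $\mm$ multiplies into $A$. In particular,
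\begin{equation}\label{eq:T}
T=\{\,v\in V \mid R_c\,v\subset A_c\text{ for some }c\ge0\,\}.
\end{equation}

Let $E=\Quot(S)$, $L=\Quot(V)$ and $w_i=f_{i,0}t_i$. Then
\[
E=K(Y)(w_1,\dots,w_p)\qquad\text{and}\qquad L=K(\PP^r)(w_1,\dots,w_p).
\]
The first equality is clear from the generators of $S$. For the second, each element of $R_{\bn\cdot\delta}\,\ttt^\bn$ is $w_1^{n_1}\cdots w_p^{n_p}$ times an element of $K(\PP^r)$, and $z_j=(x_jx_0^{\delta_1-1}t_1)/(x_0^{\delta_1}t_1)$ lies in $L$. The $w_i$ are algebraically independent over $K(\PP^r)$, so for generically finite $\GG$ we get the familiar equality
\begin{equation}\label{eq:fields}
[L:E]=\deg(\GG),
\end{equation}
compare \cite[Lemma~2.5]{BCD}. Every ring between $E$ and $L$ is then a field. Hence $V$ spans $L$ over $E$, and $L=E[z_1,\dots,z_r]$. For large $c$, the monomials of degree at most $c$ in the $z_j$ therefore span $L$ over $E$. Multiplying by $x_0^c$ gives
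\begin{equation}\label{eq:span}
E\cdot A_c=x_0^c\,L\qquad\text{for }c\gg0 .
\end{equation}

\subsection{Finiteness, rank and the main theorem}\label{sub:main}

We first show that one power of $x_0$ multiplies all of $T$ into $A$.

\begin{proposition}\label{prop:finite}
There is an integer $c\ge0$ with $x_0^c\,T\subset A_c$. Consequently $T$ is a finitely generated $S$-module.
\end{proposition}

\begin{proof}
The graded ideal $J=A\cap x_0B$ of $A$ has finitely many homogeneous generators $g_l$, say of $x$-degrees $a_l\le a$. As $g_l\in x_0B$, there is $b\geq 0$ with $\mm^b g_l\subset x_0A$ for all $l$. Put $c=a+b$. Then
\[
J_q=\sum_l S\,R_{q-a_l}\,g_l\;\subset\; x_0A\qquad\text{for all }q\ge c.
\]
Given $u\in T$, take the least $q\ge c$ with $x_0^q\,u\in A$; it exists by \eqref{eq:T}. If $q>c$, then $x_0^q\,u\in J_q\subset x_0A$, and cancelling $x_0$ contradicts the choice of $q$. So $q=c$. Multiplication by $x_0^c$ thus embeds $T$ in the Noetherian $S$-module $A_c$.
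\end{proof}

\begin{proposition}\label{prop:rank}
If $\GG$ is generically finite, then the $S$-module $T$ has rank $\deg(\GG)$.
\end{proposition}

\begin{proof}
Take $c$ as in \eqref{eq:span} and let $v\in V$. Then $R_c\,v\subset x_0^c\,L=E\cdot A_c$. Since $R_c$ is finite-dimensional over $\kk$, there is a common denominator $0\ne s\in S$ with $R_c\,sv\subset A_c$. By \eqref{eq:T}, $sv\in T$. Hence $T$ and $V$ have the same span over $E$, namely $L$, and \eqref{eq:fields} gives the rank.
\end{proof}

The main theorem follows at once.

\begin{theorem}[{\cite[Theorem~3.6]{CCM}}]\label{thm:main}
In Setup~\ref{setup}, let $\GG$ be generically finite.
\begin{enumerate}[\rm (i)]
\item If $\dd\in\NN^p$ and $|\dd|=r$, then
\[
e\big(\dd,\sfib(I_1,\dots,I_p)\big)=\deg(\GG)\cdot\deg^\dd(Y).
\]
\item If $\fib(I_1,\dots,I_p)$ is integrally closed, then the birationality of $\GG$ is equivalent to the equality $\sfib(I_1,\dots,I_p)=\fib(I_1,\dots,I_p)$.
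\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:finite} and~\ref{prop:rank}, the domain $T$ is a finitely generated graded $S$-module of rank $\deg(\GG)$. So (i) is Lemma~\ref{lem:rank}. For (ii), if $T=S$ then this rank is one. Conversely, if the rank is one, then $T$ lies in $\Quot(S)$ and is integral over $S$, so $T=S$.
\end{proof}

\subsection{The degree formula}\label{sub:degree}

The Rees algebra $A$ is standard $\NN^{p+1}$-graded, with $A_{c,\bn}=[\bI^\bn]_{c+\bn\cdot\delta}\,\ttt^\bn$. It is the coordinate ring of the closed graph of $\GG$, so $P_A(c,\bn)$ has degree $r$. We write its degree $r$ part as
\[
F(c,\bn)=\sum_{d_0+|\dd|=r}\gamma_{d_0,\dd}\,\frac{c^{d_0}\,\bn^\dd}{d_0!\,\dd!}.
\]
The $\gamma_{d_0,\dd}$ are the multidegrees of the graph. The next lemma corresponds to \cite[Theorem~5.1]{CCM}.

\begin{lemma}\label{lem:graph}
If $|\dd|=r$, then $\gamma_{0,\dd}=\deg(\GG)\cdot\deg^\dd(Y)$.
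\end{lemma}

\begin{proof}
Fix $c\gg0$. Then $P_A(c,\bn)$ is the Hilbert polynomial of the $S$-module $A_c$, and its degree $r$ part in $\bn$ is $F(0,\bn)$. So $\gamma_{0,\dd}=e(\dd,A_c)$. If $\GG$ is generically finite, then $A_c$ has rank $\deg(\GG)$ by \eqref{eq:fields} and \eqref{eq:span}, and Lemma~\ref{lem:rank} applies. Otherwise $\deg P_{A_c}\le\dim Y<r$, and both sides vanish.
\end{proof}

Suppose that the base locus $\BB(\GG)=V(I_1\cdots I_p)\subset\PP^r$ is finite. Then the Hilbert polynomial of $R/\bI^\bn$ is a constant $\lambda(\bn)$, the degree of the finite subscheme defined by $\bI^\bn$. As in \cite{CCM}, the \emph{mixed multiplicities of the base locus} are the coefficients in
\[
\lim_{k\to\infty}\frac{\lambda(k\bn)}{k^r}=\sum_{|\dd|=r}e_\dd(\BB(\GG))\,\frac{\bn^\dd}{\dd!}\qquad(n_1,\dots,n_p\geq1).
\]
The proof below also shows that the limit exists and has this form.

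\begin{theorem}[{\cite[Theorem~3.8]{CCM}}]\label{thm:degree}
In Setup~\ref{setup}, let $\GG$ be generically finite and let $|\dd|=r$.
\begin{enumerate}[\rm (i)]
\item We have $\deg(\GG)\cdot\deg^\dd(Y)\le\delta^\dd$.
\item If $\BB(\GG)$ is finite, then $\deg(\GG)\cdot\deg^\dd(Y)=\delta^\dd-e_\dd(\BB(\GG))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graph}, both statements concern $\gamma_{0,\dd}$.

(i) The spaces $[I_iA]_{c,\bn}$ and $A_{c-\delta_i,\bn+\ee_i}$ are both copies of $[\bI^{\bn+\ee_i}]_{c+\bn\cdot\delta}$. Hence
\[
P_{A/I_iA}(c,\bn)=P_A(c,\bn)-P_A(c-\delta_i,\bn+\ee_i).
\]
This polynomial has degree at most $r-1$, and its degree $r-1$ part is $\delta_i\,\partial F/\partial c-\partial F/\partial n_i$. The coefficients of that part are nonnegative, which means that
\[
\gamma_{a_0,\ba+\ee_i}\le\delta_i\,\gamma_{a_0+1,\ba}\qquad\text{whenever } a_0+|\ba|=r-1.
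\]
Applying this $r$ times gives $\gamma_{0,\dd}\le\delta^\dd\,\gamma_{r,\mathbf 0}$. Finally $\gamma_{r,\mathbf 0}=1$, because for fixed $\bn\gg\mathbf 0$ the polynomial $P_A(c,\bn)$ is a shift of the Hilbert polynomial of the rank one $R$-module $\bI^\bn$.

(ii) Fix $\bn\gg\mathbf 0$. For large $c$, counting the forms of degree $c+\bn\cdot\delta$ modulo $\bI^\bn$ gives
\[
\lambda(\bn)=\binom{c+\bn\cdot\delta+r}{r}-P_A(c,\bn).
\]
Both sides are polynomials in $c$, so the equality also holds at $c=0$. Thus $\lambda$ agrees for $\bn\gg\mathbf 0$ with a polynomial of degree at most $r$, whose degree $r$ part is $(\bn\cdot\delta)^r/r!-F(0,\bn)$. Comparing coefficients gives $e_\dd(\BB(\GG))=\delta^\dd-\gamma_{0,\dd}$.
\end{proof}

\begin{remark}
For $p=1$, the identity for $P_{A/I_iA}$ is the known relation between the graph and the exceptional divisor, used for instance in \cite{CRrel}. In the arXiv version of \cite{CCM}, part (i) is obtained by inferring that a form has nonnegative coefficients from the nonnegativity of its values. That step needs a further argument, as $(n_1-n_2)^2$ shows. The proof above avoids it.
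\end{remark}

\section{Two special families of rational maps}\label{sec:families}

An ideal $I\subset R$ satisfies the condition $G_{r+1}$ if $I_\qq$ can be generated by $\HT\qq$ elements for every prime $\qq\supset I$ with $\HT\qq\le r$. For the two families below, this condition lets us compute the class of the graph as a top Chern class. In height two this is B\'ezout's theorem applied to the symmetric algebra; see \cite[Example~1.2]{Big} for plane maps.

We use two standard facts. First, if a section of a vector bundle $\EE$ of rank $m$ on a smooth variety has a zero scheme $Z$ of codimension $m$, then $[Z]=c_m(\EE)$, see \cite[\S14.1]{Fulton}. Second, let $h$ and $H$ be the hyperplane classes of the two factors of $\PP^r\times\PP^m$. For an $r$-dimensional subvariety $\Gamma$, the multidegree of type $(r-d,d)$ is the intersection number $h^{r-d}H^d\cdot[\Gamma]$, which is the coefficient of $h^dH^{m-d}$ in $[\Gamma]$. This is van der Waerden's description of multidegrees, see \cite[Theorem~4.7]{CRmixed}.

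\begin{theorem}[{\cite[Theorem~5.5]{CCM}}]\label{thm:families}
In Setup~\ref{setup}, let $I_1,\dots,I_{p-1}$ be $\mm$-primary, let $I_p$ satisfy $G_{r+1}$, and let $m:=m_p\ge r$. In each of the following cases,
\[
\deg(\GG)\cdot\deg^\dd(Y)=\delta_1^{d_1}\cdots\delta_{p-1}^{d_{p-1}}\cdot\sigma_{d_p}\qquad\text{whenever }|\dd|=r,
\]
with $\sigma_d$ as indicated.
\begin{enumerate}[\rm (I)]
\item The ideal $I_p$ is perfect of height two, and its Hilbert--Burch matrix $\varphi$ has size $(m+1)\times m$ and columns of degrees $\mu_1,\dots,\mu_m$. Here $\sigma_d$ is the $d$-th elementary symmetric polynomial in $\mu_1,\dots,\mu_m$.
\item The ideal $I_p$ is Gorenstein of height three, with an alternating minimal presentation matrix $\varphi$ of size $m+1$ whose nonzero entries have degree $D\ge1$. Here
\[
\sigma_d=\delta_p^{\,d}\quad\text{for } d\le2,\qquad
\sigma_d=D^d\sum_{k=0}^{\lfloor (m-d)/2\rfloor}\binom{m-1-2k}{d-1}\quad\text{for } d\ge3 .
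\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A'$ be the Rees algebra of $I_p$ alone. Let $\Gamma\subset\PP^r\times\PP^m$ be the corresponding graph, formed with the generators of $I_p$ that $\varphi$ presents. For fixed $\bn$, the ideals $\bI^\bn$ and $I_p^{n_p}$ agree in large degrees. This gives the polynomial identity
\[
P_A(c,\bn)=P_{A'}(c+n_1\delta_1+\cdots+n_{p-1}\delta_{p-1},\,n_p),
\]
and hence $\gamma_{0,\dd}=\delta_1^{d_1}\cdots\delta_{p-1}^{d_{p-1}}\deg^{(r-d_p,d_p)}(\Gamma)$. By Lemma~\ref{lem:graph}, it remains to show that $\sigma_d$ is the coefficient of $h^dH^{m-d}$ in $[\Gamma]$ for $0\le d\le r$.

Let $\yy=(y_0,\dots,y_m)$ be the coordinates on $\PP^m$. The entries of $\yy\varphi$ define the symmetric algebra of $I_p$. Let $Z\subset\PP^r\times\PP^m$ be their zero scheme. In case (I), $\yy\varphi$ is a section of $\EE=\bigoplus_j\OO(\mu_j,1)$. In case (II) we have $\yy\varphi\yy^{t}=0$, so $\yy\varphi$ is a section of the subbundle
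\[
\EE=\KK\otimes\OO(D,1)\subset\OO(D,1)^{m+1},\qquad\text{where }\KK=\ker\big(\OO^{m+1}\xrightarrow{\ \yy\ }\OO(0,1)\big).
\]
In both cases $\EE$ has rank $m$, so every component of $Z$ has dimension at least $r$.

Over $\PP^r\setminus V(I_p)$, the schemes $Z$ and $\Gamma$ coincide. By $G_{r+1}$, the fiber of $Z$ over a point $\qq\in V(I_p)\subset\PP^r$ is a projective space of dimension at most $\HT\qq-1$. A component whose generic point lay over $\qq$ would have dimension at most $(r-\HT\qq)+(\HT\qq-1)<r$. So $Z$ is irreducible and generically reduced with support $\Gamma$, and $[\Gamma]=[Z]=c_m(\EE)$.

In case (I), $c_m(\EE)=\prod_j(H+\mu_jh)$, and the claim follows.

In case (II), the total Chern class of $\KK$ is $(1+H)^{-1}$. The formula for twisting by a line bundle \cite[\S3.2]{Fulton} gives
\[
c_m(\EE)=\sum_{j=0}^m(-H)^j(H+Dh)^{m-j}.
\]
The coefficient of $h^dH^{m-d}$ is therefore $D^d\sum_{j=0}^m(-1)^j\binom{m-j}{d}$. By the Buchsbaum--Eisenbud theorem \cite{BE}, $m$ is even and $I_p$ is generated by the $m\times m$ Pfaffians of $\varphi$, so $\delta_p=mD/2$. For $d=0$ the coefficient is $1$. For $d\ge1$, combining the terms $j=2k$ and $j=2k+1$ by Pascal's rule turns it into
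\[
D^d\sum_{k=0}^{\lfloor (m-d)/2\rfloor}\binom{m-1-2k}{d-1}.
\]
This equals $Dm/2=\delta_p$ for $d=1$, and $D^2(m/2)^2=\delta_p^2$ for $d=2$.
\end{proof}

\section{Interpretation}\label{sec:interpretation}

Since $A_c=R_c\,S$, equation \eqref{eq:T} says that $T$ is the increasing union of the multiplier rings $(A_c:_V A_c)$. Unions of this kind also describe blow-ups of one-dimensional rings, see \cite[\S1]{Lipman}. By Proposition~\ref{prop:finite} the union stabilizes, so
\[
\sfib(I_1,\dots,I_p)=\{\,v\in V\mid vA_c\subset A_c\,\}\qquad\text{for }c\gg0 .
\]
When $\GG$ is generically finite, \eqref{eq:span} says that $x_0^{-c}A_c$ is a full $S$-lattice in $L$. Theorem~\ref{thm:main} then expresses the fact that its multipliers form an $S$-order in $L$.

In the language of \cite{BCD,CCM}, the quotient $T/S$ is the part of $x$-degree zero of the local cohomology module $H^1_\mm(A)$ when $r\geq 1$. The module $J/x_0A$ in the proof of Proposition~\ref{prop:finite} is $H^0_\mm(A/x_0A)$. Its vanishing in large $x$-degree is all that finiteness requires, and this vanishing follows from the finite generation of $J$.

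\smallskip
\noindent\textbf{Future directions.}
The proof of Proposition~\ref{prop:finite} produces the exponent $c$ from generators of $J$. It would be useful to have good bounds for the least such $c$ in terms of the syzygies of the $I_i$, since the whole ring $\sfib$ can then be found inside the single module $A_c$.

\end{document}
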